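\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\bar u}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jn}[1]{[\![#1]\!]}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{ALGORITHM}
\newenvironment{proof}{\noindent{\bf Proof\ }}{\hspace*{\fill}\rule{2.5mm}{2.5mm}\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A Scalable Domain Decomposition Method for the Compressible Euler Equations, Uniform in the Mach Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a two-level overlapping domain decomposition method for the linear systems produced by implicit schemes for the compressible Euler equations in $2$ and $3$ dimensions. It has one coarse unknown per subdomain. The convergence proof covers variable flows satisfying the Friedrichs positivity condition, unstructured meshes and general decompositions. With a low Mach number flux and an overlap proportional to the subdomain size $H$, the error is halved in $O(1+U\Delta t/H)$ iterations, where $U$ is the speed of the flow. The bound does not depend on the speed of sound, the mesh size or the number of subdomains. It also holds for the Roe flux on meshes that are fine enough for the given Mach number, and for the Navier--Stokes system uniformly in the Reynolds number. We then prove that this rate is optimal for the Euler equations: no parallel method with a coarse space of mesh independent dimension improves its order, even with Krylov acceleration.
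\end{abstract}

\tableofcontents

\section{Introduction}

A domain decomposition method is suited to large computations when its iteration count stays bounded as the mesh is refined and subdomains are added. For symmetric elliptic problems the theory of such methods is classical \cite{TW}. It extends to non-symmetric elliptic problems when the coarse space is rich enough for the first order terms to be a perturbation \cite{CW,LT,BDGMS}. The spectral coarse spaces of Nataf and Parolin \cite{NP} are defined for arbitrary matrices, but their dimension and the norm of the coarse projection depend on the problem. For a scalar transport equation, Wu, Cai and Keyes \cite{WCK} analyzed the additive Schwarz method under a restriction on the time step.

Much less is known for the subsonic Euler system, which has no diffusion and carries waves of very different speeds. Schwarz algorithms were analyzed in one dimension \cite{Qua} and by Fourier techniques for constant flows \cite{DLN}. Dolean and Nataf \cite{DN} used the Smith factorization to obtain an algorithm that converges in two iterations for a constant flow on two half planes; see \cite{DNR,CDNQ} for other systems. With two and three subdomains they observed little sensitivity to the mesh size and the Mach number. They asked for a general theory relevant to large computations, and named the compressible Navier--Stokes equations as the next target. Two-level methods are now used for compressible flows, see for instance \cite{DS}. We know of no proof that one of them is both scalable and robust with respect to the Mach number.

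This paper gives such a method and shows that its rate cannot be improved. Let $H$ be the size of the subdomains, $U$ the speed of the flow, $c$ the speed of sound and $\nu\ge0$ the viscosity. For a low Mach number flux and an overlap proportional to $H$, the number of iterations needed to halve the error is at most a constant times
\begin{equation}\label{intro}
1+\min\Big(\frac{U\Delta t}{H},\ \frac{UH}{\nu}\Big).
\end{equation}
The method is different from that of \cite{DN}, and it has to be: we show that an iteration without global communication needs of the order of $c\Delta t/H$ steps.

Section \ref{model} describes the equations and their discretization. In Section \ref{abs} we define the algorithm for any matrix with positive symmetric part and reduce its convergence to two conditions. They are verified for the flow equations in Section \ref{euler}, which contains the main result, Theorem \ref{main}. The lower bounds are proved in Section \ref{lower}.

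\section{A positive linear system}\label{model}

We first list the assumptions on the equations and on the scheme. The notation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. The constants in hypotheses (H1)--(H6), the polynomial degree and the shape regularity of the mesh are called \emph{structural}. Unless stated otherwise, all other constants depend only on them.

\subsection{The linearized compressible equations}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz polyhedron. Its boundary consists of a wall $\Gamma_w$ and an open part $\Gamma_o$, either of which may be empty. We linearize an implicit step of length $\Delta t=1/\beta$ around a variable state with density $\bar\rho\simeq1$, velocity $\ub$ and sound speed $\bar c\simeq c$, where $c$ is a constant. The unknown is $W=(p,w)$, $w=(v,\tau)$, with $p$ the pressure, $v$ the velocity and $\tau$ a thermal variable:
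\begin{equation}\label{pde}
A_0(\beta W+\ub\cdot\nabla W)+BW+(\dv v,\nabla p,0)^T-(0,\dv(\cV\nabla w))^T=f .
\end{equation}
The matrix $B$ collects the terms of order zero.

For the Euler equations, $\cV=0$, $\tau$ is a scaled entropy and $A_0=\operatorname{diag}(1/(\bar\rho\bar c^2),\bar\rho I_d,1)$. Dropping $\tau$, which changes nothing in Sections \ref{model}--\ref{euler}, gives the isentropic system of \cite{DN}. For the Navier--Stokes equations with frozen viscous terms, $\cV$ is the symmetric tensor of viscosity and heat conduction, and $\tau/c$ is the relative perturbation of the temperature. If $\gamma$ is the ratio of specific heats, then
\[
A_0W\cdot W=\frac{p^2}{\bar\rho\bar c^2}+\bar\rho|v|^2+\frac{\gamma-1}{\bar\rho\bar c^2}\Big(p-\frac{\bar\rho\bar c^2\tau}{(\gamma-1)c}\Big)^2 .
\]

Put $|W|_c^2=p^2/c^2+|w|^2$ and let $\|W\|_c$ be the associated $L^2$ norm. For a matrix $E$, let $|E|_c$ be the norm of the form $EW\cdot W'$ with respect to $|\cdot|_c$. We write $\dv(\ub A_0)=\sum_j\partial_j(\ub_jA_0)$.

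\begin{itemize}
\item[(H1)] The fields $\ub$ and $A_0$ are Lipschitz, $|\ub|\le U\lesssim c$, and $\ub\cdot n=0$ on $\Gamma_w$. The matrix $A_0$ is symmetric, has no entry coupling $p$ and $v$, and $A_0W\cdot W\simeq|W|_c^2$. The matrix $E=\beta A_0+B-\frac12\dv(\ub A_0)$ satisfies
\[
EW\cdot W\gtrsim\beta|W|_c^2,\qquad |E|_c+|\dv(\ub A_0)|_c\lesssim\beta .
\]
\end{itemize}

The last line is a quantitative form of the Friedrichs positivity condition, which makes the time step well posed. It holds for every $\Delta t$ if $B=0$, $A_0$ is constant and $\dv\ub=0$. For the full linearization of the Euler equations, scale the entropy by $U$ and suppose that $|\nabla\ub|\lesssim U/l$, $|\nabla\bar p|\lesssim U^2/l$ and $|\nabla\bar\rho|\lesssim1/l$ for some length $l$. The condition then holds when $U\Delta t/l$ is below a constant which does not depend on $c$.

\subsection{Finite volume and discontinuous Galerkin discretizations}

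Consider a conforming shape regular mesh of simplices or rectangular boxes $K$, compatible with $\Gamma_w$ and $\Gamma_o$. Let $h$ be the largest cell diameter and $h_F$ the diameter of a face $F$. The space $V$ consists of the functions $W$ that are polynomials of degree at most $\ell\ge0$ on each cell. The case $\ell=0$ gives finite volumes.

Let $\cF$ be the set of interior faces and faces of $\Gamma_o$. Each face has a normal $n$, pointing from its side $-$ to its side $+$, and outwards on $\partial\Omega$. We set $[\varphi]=\varphi^--\varphi^+$ and $\{\varphi\}=\frac12(\varphi^-+\varphi^+)$, with $\varphi^+=0$ on $\Gamma_o$. On $\Gamma_w$ both symbols denote the interior trace. Test functions carry a prime. Define
\begin{align*}
t(W,W')&=\sum_K\int_KA_0(\ub\cdot\nabla W)\cdot W'-\sum_{F\in\cF}\int_F(\ub\cdot n)A_0[W]\cdot\{W'\},\\
b(p,v')&=\sum_K\int_K\nabla p\cdot v'-\sum_{F\in\cF}\int_F[p]\{v'\}\cdot n .
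\end{align*}
With $(\cdot,\cdot)$ the $L^2$ scalar product, the discrete problem is $\cP W=f$, where
\begin{equation}\label{scheme}
\begin{aligned}
(\cP W,W')={}&\int_\Omega(\beta A_0+B)W\cdot W'+t(W,W')+b(p,v')-b(p',v)\\
&+\sum_{F\in\cF}\int_F\cD[W]\cdot[W']+\int_{\Gamma_w}\cD_ww\cdot w'+a_\nu(w,w').
\end{aligned}
\end{equation}
The symmetric matrices $\cD$ and $\cD_w$ are the dissipative part of the numerical flux. Their size is measured by a speed $\sigma>0$.

\begin{itemize}
\item[(H2)] We have $0\le\cD_ww\cdot w\lesssim\sigma|w|^2$ and
\[
\sigma^{-1}p^2+\sigma(v\cdot n)^2+|\ub\cdot n|\,|W|_c^2\ \lesssim\ \cD W\cdot W\ \lesssim\ \sigma^{-1}p^2+\sigma|w|^2 .
\]
\end{itemize}

There are two main examples. The \emph{Roe flux} has $\cD=\frac12A_0|A_0^{-1}A_n|$, where $A_n$ is the normal flux matrix of \eqref{pde}. The eigenvalues of $A_0^{-1}A_n$ are $\ub\cdot n$ and $\ub\cdot n\pm\bar c$, so (H2) holds with $\sigma=c$ when $|\ub|\le M_0\bar c$ for a fixed $M_0<1$. For $\ell=0$ this is the discretization used in \cite{DN}, with the natural boundary conditions on $\Gamma_o$. The Roe flux is too dissipative at low Mach numbers, and the usual remedy is to rescale its dissipation \cite{Tur,GV}. A \emph{low Mach number flux} of this kind is
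\begin{equation}\label{lowmach}
2\,\cD W\cdot W=\frac{p^2}{\sigma}+\sigma(v\cdot n)^2+|\ub\cdot n|A_0W\cdot W,\qquad \sigma=\min\Big(c,\,U+\beta h+\frac\nu h\Big).
\end{equation}
It satisfies (H2) because $U\lesssim\sigma\le c$.

The viscous form is the symmetric interior penalty form, see \cite{DPE}:
\[
a_\nu(w,w')=\sum_K\int_K\cV\nabla w:\nabla w'
+\sum_{F\not\subset\Gamma_o}\int_F\Big(\frac{\cV_F[w]\cdot[w']}{h_F}-\{\cV\nabla w\}n\cdot[w']-\{\cV\nabla w'\}n\cdot[w]\Big),
\]
where the $\cV_F$ are symmetric nonnegative matrices. Put
\[
|w|_{1,h}^2=\sum_K\|\nabla w\|_K^2+\sum_{F\not\subset\Gamma_o}h_F^{-1}\|[w]\|_F^2 .
\]

\begin{itemize}
\item[(H3)] For some $\nu\ge0$ we have $|\cV|+|\cV_F|\lesssim\nu$, $a_\nu(w,w)\ge0$ and $\nu|w|_{1,h}^2\lesssim a_\nu(w,w)+\beta\|w\|^2$.
\end{itemize}

For the Euler equations $\nu=0$. We shall use without comment the trace inequality $h_F\|\varphi\|_F^2\lesssim\|\varphi\|_K^2$ for polynomials. It gives in particular $a_\nu(w,w)\lesssim\nu|w|_{1,h}^2$.

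\subsection{Symmetric and skew-symmetric parts}

Integration by parts on each cell gives
\begin{equation}\label{ibp}
t(W,W')+t(W',W)=-\int_\Omega\dv(\ub A_0)W\cdot W' .
\end{equation}
Therefore $\cP=S+N$ with $S^T=S$, $N^T=-N$ and
\begin{align}
(SW,W)&=\int_\Omega EW\cdot W+\sum_{F\in\cF}\int_F\cD[W]\cdot[W]+\int_{\Gamma_w}\cD_ww\cdot w+a_\nu(w,w),\label{S}\\
(NW,W')&=\int_\Omega E'W\cdot W'+t(W,W')+b(p,v')-b(p',v).\label{N}
\end{align}
Here $E'=\frac12(E-E^T+\dv(\ub A_0))$ satisfies $|E'|_c\lesssim\beta$. The four terms of \eqref{S} are nonnegative, and $(SW,W)\gtrsim\beta\|W\|_c^2$. The size of $N$ relative to $S$ blows up as $h\to0$ or $c\to\infty$, so $N$ cannot be treated as a perturbation.

\section{A two-level algorithm applied to a positive system}\label{abs}

This section is purely algebraic. Let $V$ be a Euclidean space and $\cP=S+N$, with $S$ symmetric positive definite and $N$ skew-symmetric. For a symmetric positive definite $A$ we write $\|W\|_A^2=(AW,W)$.

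\subsection{The algorithm}

We are given a coarse space $V_0\subset V$, local spaces $V_i\subset V$, $i\ge1$, and symmetric operators $\chi_i$ with range in $V_i$ such that $\sum_i\chi_i^2=I$. Sums over $i$ always run over $i\ge1$. If $A$ has a positive definite symmetric part, $A_i^{-1}r$ denotes the Galerkin solution in $V_i$, that is, the element $x\in V_i$ with $(Ax,x')=(r,x')$ for all $x'\in V_i$.

We choose a symmetric positive definite operator $D$ and a number $\lambda\ge1$, and we set
\begin{equation}\label{QL}
Q=S+\lambda D,\qquad L=\lambda S+N^TD^{-1}N .
\end{equation}

\begin{algorithm}\label{algo}
Starting from any $W^0$, the iterate $W^{k+1}$ is obtained from $W^k$ in two steps.\\
{\bf Correction step.} With $r^k=f-\cP W^k$, compute
\[
\tilde W^k=(L+N)_0^{-1}r^k+\sum_i\chi_i(Q+N)_i^{-1}\chi_ir^k .
\]
{\bf Update step.} With $\tilde r^k=r^k-N\tilde W^k$, compute
\[
W^{k+1}=W^k+L_0^{-1}\tilde r^k+\sum_i\chi_iQ_i^{-1}\chi_i\tilde r^k .
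\]
\end{algorithm}

Each step consists of one coarse solve and one solve per subdomain, all independent.

The ingredients have known origins. The operator $Q+N=\cP+\lambda D$ is that of a pseudo-time step, as in the artificial compressibility method \cite{Cho,Tur}. The term $N^TD^{-1}N$ is a least squares stabilization \cite{HFH} of the coarse problem. The two steps form an extragradient iteration \cite{Kor}, and the descent inequality \eqref{descent} below is adapted from the hybrid proximal extragradient method of Solodov and Svaiter \cite{SS}. See \cite{ALN,ChW} for related inexact splittings. The local solves are weighted on both sides as in \cite{HJN}, and Lemma \ref{one} is close to the commutator argument of \cite{GSZ} for the Helmholtz equation with absorption.

\subsection{Convergence}

Fix $\eps=1/100$; we make no attempt to optimize constants. We need two conditions.

\begin{itemize}
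\item[(C1)] We have $\lambda\ge\eps^{-2}$. For $A=Q$ and for $A=Q+N$, the commutators $C_i=A\chi_i-\chi_iA$ satisfy, for all $W$ and $W_i$ in $V$,
\[
\sum_i\big(|(C_iW,W_i)|+|(C_iW_i,W)|\big)\le\eps\|W\|_Q\Big(\sum_i\|W_i\|_Q^2\Big)^{1/2}.
\]
\item[(C2)] There is $\Lambda\ge1$ such that each $W\in V$ can be written $W=Y+Z$ with $Y\in V_0$ and
\[
\|Y\|_L^2+\|Z\|_Q^2\le\Lambda\big(\|W\|_S^2+\|\cP W\|_{Q^{-1}}^2\big).
\]
\end{itemize}

Condition (C2) replaces the stable splitting of the symmetric theory. The residual on its right-hand side is essential. It allows the equations to control the pressure, which the energy $\|W\|_S$ hardly sees at low Mach numbers.

\begin{lemma}\label{one}
Assume (C1). For $A=Q$ or $A=Q+N$, let $G_A=\sum_i\chi_iA_i^{-1}\chi_i$. Then for all $W,r\in V$,
\begin{equation}\label{G}
\|W-G_AAW\|_Q\le2\eps\|W\|_Q,\qquad \|r-AG_Ar\|_{Q^{-1}}\le2\eps\|G_Ar\|_Q .
\end{equation}
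\end{lemma}

\begin{proof}
We first use the commutators of $Q$. The identity $\sum_i\|\chi_iW\|_Q^2=\|W\|_Q^2+\sum_i(C_iW,\chi_iW)$ and (C1) give
\[
\Big(\sum_i\|\chi_iW\|_Q^2\Big)^{1/2}\le(1+\eps)\|W\|_Q .
\]
Since $(Q\chi_i\eta_i,W)=(Q\eta_i,\chi_iW)+(C_i\eta_i,W)$, we deduce that for any $\eta_i\in V$,
\[
\Big\|\sum_i\chi_i\eta_i\Big\|_Q\le(1+2\eps)\Big(\sum_i\|\eta_i\|_Q^2\Big)^{1/2}.
\]

Now let $C_i$ be the commutators of $A$, and let $r=AW$. As $\chi_iW\in V_i$,
\[
x_i:=A_i^{-1}\chi_ir=\chi_iW-\eta_i,\qquad\eta_i=A_i^{-1}C_iW .
\]
The symmetric part of $A$ is $Q$, so $\|\eta_i\|_Q^2=(C_iW,\eta_i)$. By (C1), $(\sum_i\|\eta_i\|_Q^2)^{1/2}\le\eps\|W\|_Q$. The first estimate follows, because $W-G_Ar=\sum_i\chi_i\eta_i$.

The Galerkin equations give $\chi_iAx_i=\chi_i^2r$, whence $AG_Ar-r=\sum_iC_ix_i$. By (C1), the $Q^{-1}$ norm of this sum is at most $\eps(1+2\eps)\|W\|_Q$. Finally $(1-2\eps)\|W\|_Q\le\|G_Ar\|_Q$ by the first estimate.
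\end{proof}

The operator $G_Q$ is symmetric. By \eqref{G} it is invertible, and $\hat Q=G_Q^{-1}$ satisfies
\begin{equation}\label{Qhat}
(1-2\eps)\hat Q\le Q\le(1+2\eps)\hat Q .
\end{equation}
We equip $V_0\times V$ with the norm $|(Y,Z)|^2=\|Y\|_L^2+\|Z\|_{\hat Q}^2$ and its scalar product $\langle\cdot,\cdot\rangle$. On $V$ we use the quotient norm
\[
\|W\|_*=\min\{|(Y,Z)|:\ Y\in V_0,\ Y+Z=W\}.
\]

\begin{proposition}\label{conv}
Under (C1) and (C2), the errors $e^k=\cP^{-1}f-W^k$ of Algorithm \ref{algo} satisfy
\begin{equation}\label{rate}
\|e^{k+1}\|_*^2\le\Big(1-\frac1{100\Lambda}\Big)\|e^k\|_*^2,\qquad
\|e^k\|_S^2\le3\Lambda\Big(1-\frac1{100\Lambda}\Big)^k\|r^0\|_{S^{-1}}^2 .
\end{equation}
\end{proposition}

\begin{proof}
We omit the index $k$. By \eqref{QL}, \eqref{Qhat} and $\lambda\ge\eps^{-2}$, every pair $(Y,Z)$ satisfies
\begin{equation}\label{pair}
\|NY\|_{Q^{-1}}\le\eps\|Y\|_L,\qquad\|Y+Z\|_S^2\le1.03\,|(Y,Z)|^2 .
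\end{equation}
The two steps of the algorithm produce the pairs
\[
x=(Y,Z)=\big((L+N)_0^{-1}r,\ G_{Q+N}r\big),\qquad \hat x=(\hat Y,\hat Z)=\big(L_0^{-1}\tilde r,\ G_Q\tilde r\big).
\]

We first show that these pairs are close. For $Y'\in V_0$ we have $(L(\hat Y-Y),Y')=-(NZ,Y')=(NY',Z)$, so $\|\hat Y-Y\|_L\le\eps\|Z\|_Q$. Moreover
\[
\hat Q(\hat Z-Z)=\big(r-(Q+N)Z\big)+(Q-\hat Q)Z-NY .
\]
We bound the three terms in the $\hat Q^{-1}$ norm by \eqref{G}, \eqref{Qhat} and \eqref{pair}:
\[
\|\hat Z-Z\|_{\hat Q}\le2\eps(1+2\eps)\|Z\|_{\hat Q}+2\eps\|Z\|_{\hat Q}+\eps(1+\eps)\|Y\|_L .
\]
Hence $|\hat x-x|\le|x|/10$.

Next put $\tilde e=e-\tilde W$, where $\tilde W=Y+Z$. Then $\tilde r=\cP\tilde e+S\tilde W$. Let $y$ be the pair which realizes $\|e\|_*$. By the definition of $\hat x$, we have $\langle\hat x,(Y',Z')\rangle=(\tilde r,Y'+Z')$ for every pair $(Y',Z')$. Since $N$ is skew-symmetric,
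\[
2\langle\hat x,y-x\rangle=2(\tilde r,\tilde e)=2\|\tilde e\|_S^2+2(S\tilde W,\tilde e)\ge\tfrac12\|\tilde e\|_S^2-\tfrac23\|\tilde W\|_S^2 .
\]
The components of $y-\hat x$ add up to $e^{k+1}$. Using \eqref{pair} again, we find
\begin{equation}\label{descent}
\begin{aligned}
\|e^{k+1}\|_*^2&\le|y-\hat x|^2=|y|^2-2\langle\hat x,y-x\rangle-|x|^2+|\hat x-x|^2\\
&\le\|e\|_*^2-\tfrac14\big(\|\tilde e\|_S^2+|x|^2\big).
\end{aligned}
\end{equation}

It remains to compare the last term with $\|e\|_*^2$. We have $\|\tilde r\|_{\hat Q^{-1}}=\|\hat Z\|_{\hat Q}\le1.1|x|$ and $S\le Q$. Therefore
\[
\|\cP\tilde e\|_{Q^{-1}}\le\|\tilde r\|_{Q^{-1}}+\|\tilde W\|_S\le3|x| .
\]
We apply (C2) to $\tilde e$ and use \eqref{Qhat}:
\[
\|e\|_*^2\le2\|\tilde e\|_*^2+2|x|^2\le\frac{2\Lambda}{1-2\eps}\big(\|\tilde e\|_S^2+9|x|^2\big)+2|x|^2\le25\Lambda\big(\|\tilde e\|_S^2+|x|^2\big).
\]
Together with \eqref{descent}, this proves the first inequality of \eqref{rate}.

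For the second one, \eqref{pair} gives $\|e^k\|_S^2\le1.03\|e^k\|_*^2$. Both $\|e^0\|_S$ and $\|r^0\|_{Q^{-1}}$ are at most $\|r^0\|_{S^{-1}}$, because $\|e^0\|_S^2=(r^0,e^0)$ and $S\le Q$. So (C2) gives $\|e^0\|_*^2\le2.1\Lambda\|r^0\|_{S^{-1}}^2$.
\end{proof}

One iteration of the algorithm may also serve as a left preconditioner. GMRES in the scalar product of $\|\cdot\|_*$ then reduces the preconditioned residual at least at the rate \eqref{rate}.

\section{The two-level algorithm applied to the Euler system}\label{euler}

We return to the scheme \eqref{scheme}. After choosing the spaces and the operator $D$, we state the main result and verify (C1) and (C2).

\subsection{The algorithm for a general decomposition}

The subdomains $\Omega_i$ are overlapping unions of cells, of diameter $\lesssim H$. The width of the overlap is $\delta$, with $h\le\delta\le H$. Let $I_\partial$ and $I_o$ be the sets of indices $i$ for which $\Omega_i$ has a face on $\partial\Omega$ and on $\Gamma_o$ respectively.

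\begin{itemize}
\item[(H4)] There are functions $\chi_i\ge0$, constant on each cell, with $\sum_i\chi_i^2=1$ and $|[\chi_i]|\lesssim h_F/\delta$ on interior faces. The subdomain $\Omega_i$ contains the cells where $\chi_i\ne0$ and the cells sharing a face with them.
\item[(H5)] There are open sets $\omega_i$ with $\Omega_i\subset\omega_i\subset\Omega$, such that each cell meets a bounded number of them and the following hold.
\begin{itemize}
\item[(a)] For $\varphi\in H_0^1(\Omega)$ we have $\min_{a\in\R}\|\varphi-a\|_{\omega_i}\lesssim H\|\nabla\varphi\|_{\omega_i}$. If $i\in I_\partial$, this holds with $a=0$.
\item[(b)] Each $\varphi\in L^2(\omega_i)$ with zero mean is the divergence of some $\zeta\in H_0^1(\omega_i)^d$ with $\|\nabla\zeta\|+H^{-1}\|\zeta\|\lesssim\|\varphi\|$.
\item[(c)] If $i\in I_o$, then $|\Gamma_o\cap\partial\Omega_i|\lesssim|\omega_i|/H$. Moreover each $\varphi\in L^2(\omega_i)$ is the divergence of some $\zeta\in H^1(\Omega)^d$ which vanishes outside $\omega_i$ and on $\Gamma_w$, with $\|\nabla\zeta\|+H^{-1}\|\zeta\|+H^{-1/2}\|\zeta\|_{\Gamma_o}\lesssim\|\varphi\|$.
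\end{itemize}
\item[(H6)] We have $\min(c,U+\beta h+\nu/\delta)\le\sigma\le c$ and $\nu\lesssim c\delta$. If $\nu>\beta\delta^2$, then $\Gamma_o=\emptyset$.
\end{itemize}

The functions $\chi_i$ are obtained by normalizing the values at the cell centers of cut-off functions of slope $1/\delta$.

In (H5), (a) and (b) are the inequalities of Poincar\'e, Friedrichs and Bogovski\u\i\ \cite[Chapters II and III]{Gal}. Property (c) follows from (b) by adding a multiple of one field with nonzero flux through $\Gamma_o$. By scaling, all three hold if the sets $H^{-1}\omega_i$ are uniformly Lipschitz domains of unit size, and $\partial\omega_i$ contains a piece of $\partial\Omega$ (of $\Gamma_o$) of size $H$ when $i\in I_\partial$ (when $i\in I_o$). Away from the boundary one can take balls. The subdomains themselves may be ragged or disconnected, and cross points need no special treatment.

Both fluxes of Section \ref{model} satisfy the condition on $\sigma$ in (H6). For the Euler equations the rest of (H6) is void.

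We define
\begin{equation}\label{param}
\alpha=\beta+\frac U\delta+\frac{\nu+\sigma h}{\delta^2},\qquad\theta=\frac1{\alpha\delta^2}+\frac\beta{c^2},\qquad
\kappa=\frac{\alpha\delta^2}{\beta\delta^2+\nu}=1+\frac{U\delta+\sigma h}{\beta\delta^2+\nu},
\end{equation}
and we choose
\begin{equation}\label{D}
\|W\|_0^2=\theta\|p\|^2+\alpha\|w\|^2,\qquad\|W\|_D^2=\|W\|_0^2+\int_{\Gamma_o}\cD W\cdot W .
\end{equation}
The space $V_i$ consists of the elements of $V$ which vanish outside $\Omega_i$. The coarse space is of Nicolaides type \cite{Nic}: it is spanned by the pressure functions $(\chi_i^2,0)$. Only in the case $\nu>\beta\delta^2$ do we add the functions $(0,\chi_i^2a)$ with $a\in\R^{d+1}$ and $i\notin I_\partial$. The operator $D$ does not couple different cells, so the coarse matrices are sparse and explicit.

\begin{theorem}\label{main}
Assume (H1)--(H6). There is $\lambda_0$, depending only on the structural constants, such that for every $\lambda\ge\lambda_0$ Algorithm \ref{algo} satisfies \eqref{rate} with
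\begin{equation}\label{Lambda}
\Lambda=C\,\frac{H^2}{\delta^2}\Big(1+\frac{(U\delta+\sigma h)\Delta t}{\delta^2+\nu\Delta t}\Big).
\end{equation}
The constant $C$ depends only on $\lambda$ and the structural constants. In particular it is independent of $h$, $H$, $\delta$, $\Delta t$, $U$, $c$, $\nu$, the size of $\Omega$ and the number of subdomains.
\end{theorem}

Suppose that $\delta\simeq H$. For the flux \eqref{lowmach} we have $\sigma h\le U\delta+\beta\delta^2+\nu$. So $\Lambda$ is bounded by a multiple of \eqref{intro}, in which $c$ does not appear. For the Euler equations with the Roe flux,
\begin{equation}\label{roe}
\Lambda\lesssim1+\frac{U\Delta t}H+\frac{c\,h\,\Delta t}{H^2}.
\end{equation}
The last term reflects the numerical viscosity $ch$ of this scheme. It is absorbed by the others if $h/H\le U/c$, or if the acoustic Courant number $c\Delta t/h$ is at most $(H/h)^2$.

The proof relies on the following relations between the parameters:
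\begin{equation}\label{rel}
\frac1{\delta^2}\le\alpha\theta,\qquad\alpha\|W\|_c^2\lesssim\|W\|_0^2,\qquad\frac h{\sigma\delta^2}\lesssim\theta .
\end{equation}
The first is immediate. The second amounts to $\alpha/c^2\lesssim\theta$. By (H1) and (H6), $\alpha\lesssim\beta+c/\delta$. So either $\alpha\lesssim\beta$, or $\alpha\delta\lesssim c$ and then $\alpha/c^2\lesssim1/(\alpha\delta^2)$. For the third, if $\sigma=c$ then
\[
\frac h{\sigma\delta^2}\le\frac1{c\delta}=\Big(\frac\alpha{c^2}\cdot\frac1{\alpha\delta^2}\Big)^{1/2}\lesssim\theta .
\]
If $\sigma<c$, then (H6) gives $\alpha h\le2\sigma$, and $h/(\sigma\delta^2)\le2/(\alpha\delta^2)\le2\theta$.

We write $\|W\|_{0,i}$ for the norm $\|W\|_0$ restricted to $\Omega_i$.

\subsection{The commutators}

\begin{proposition}\label{comm}
Condition (C1) holds for $\lambda\ge\lambda_0$, where $\lambda_0$ depends only on the structural constants.
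\end{proposition}

\begin{proof}
The constants in this proof do not depend on $\lambda$. Set
\[
\tn W_i^2=\|W\|_{0,i}^2+\nu\sum_{K\subset\Omega_i}\|\nabla w\|_K^2+\sum_F\int_F\Big(\cD[W]\cdot[W]+\frac\nu{h_F}|[w]|^2\Big).
\]
Here and in the rest of the proof, $F$ runs over the faces between two cells of $\Omega_i$. By (H3) and the bounded overlap,
\begin{equation}\label{sums}
\sum_i\tn W_i^2\lesssim\|W\|_Q^2,\qquad\sum_i\|W\|_{0,i}^2\lesssim\lambda^{-1}\|W\|_Q^2 .
\end{equation}
We claim that for $A=S$ and for $A=N$,
\begin{equation}\label{loc}
|(A\chi_iW,W')-(AW,\chi_iW')|\lesssim\|W\|_{0,i}\tn{W'}_i+\tn W_i\|W'\|_{0,i}.
\end{equation}
Since $\chi_i$ is constant on cells, every product of values of $W$ and $W'$ taken in the same cell cancels on the left. Only products of traces from opposite sides of a face $F$ remain. They are multiplied by $\pm[\chi_i]=O(h_F/\delta)$.

For $N$, these terms are bounded by a multiple of
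\[
\delta^{-1}\big(U\|W\|_c\|W'\|_c+\|p\|\,\|v'\|+\|v\|\,\|p'\|\big),
\]
with all norms taken over $\Omega_i$. By $U/\delta\le\alpha$ and \eqref{rel}, this is $\lesssim\|W\|_{0,i}\|W'\|_{0,i}$.

For the numerical dissipation we use the identity
\[
\cD[\chi_iW]\cdot[W']-\cD[W]\cdot[\chi_iW']=[\chi_i]\big(\cD\{W\}\cdot[W']-\cD[W]\cdot\{W'\}\big).
\]
We then apply the Cauchy--Schwarz inequality for $\cD$, together with
\[
\sum_F\int_F[\chi_i]^2\,\cD\{W\}\cdot\{W\}\lesssim\frac h{\sigma\delta^2}\|p\|_{\Omega_i}^2+\frac{\sigma h}{\delta^2}\|w\|_{\Omega_i}^2\lesssim\|W\|_{0,i}^2 .
\]
The penalty term of $a_\nu$ is treated in the same way, using $\nu/\delta^2\le\alpha$. The other two face terms of $a_\nu$ contribute at most a multiple of $\nu\delta^{-1}(\|\nabla w\|\,\|w'\|+\|w\|\,\|\nabla w'\|)$, with cellwise gradients and norms over $\Omega_i$. As $\nu/\delta\le(\nu\alpha)^{1/2}$, \eqref{loc} is proved.

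The operator $D$ commutes with $\chi_i$. By \eqref{sums} and \eqref{loc}, the inequality in (C1) therefore holds with $C\lambda^{-1/2}$ in place of $\eps$.
\end{proof}

From now on $\lambda\ge\lambda_0$ is fixed, and constants may depend on it.

\subsection{An estimate for the pressure}

This is the step which removes the speed of sound. The momentum equation controls the local oscillation of the pressure without any derivative of the velocity, because the convective derivative can be moved to the test function. The choice of test functions is the one used for equal order approximations of the Stokes problem \cite[Chapter 6]{DPE}.

We shall use the following alternative, which comes from \eqref{param} and (H6):
\begin{equation}\label{cases}
\begin{array}{ll}
\text{case I:}&\nu\le\beta\delta^2\ \text{ and }\ \alpha\le2\kappa\beta;\\[1ex]
\text{case II:}&\nu>\beta\delta^2,\quad\alpha\delta^2\le2\kappa\nu\ \text{ and }\ \Gamma_o=\emptyset .
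\end{array}
\end{equation}

\begin{proposition}\label{press}
Let $W\in V$, let $m_i$ be the mean of $p$ on $\omega_i$, and put
\[
X^2=\kappa\|W\|_S^2+\|\cP W\|_{Q^{-1}}^2 .
\]
Then
\begin{equation}\label{osc}
\sum_i\|p-m_i\|_{\omega_i}^2\lesssim\alpha H^2X^2,\qquad\sum_{i\in I_o}\|p\|_{\omega_i}^2\lesssim(\alpha H^2+\sigma H)X^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta\in H^1(\Omega)^d$ vanish on $\Gamma_w$, and set
\[
\tn\zeta^2=\alpha\|\zeta\|^2+\alpha\delta^2\|\nabla\zeta\|^2+\sigma\|\zeta\|_{\Gamma_o}^2 .
\]
We first prove that
\begin{equation}\label{necas}
\Big|\int_\Omega p\dv\zeta\Big|\lesssim X\,\tn\zeta .
\end{equation}
Let $v'$ be the cellwise $L^2$ projection of $\zeta$ on polynomials of degree $\ell$, and let $W'=(0,v',0)$. We have $\|v'\|\le\|\zeta\|$ and, for each face $F$ of $K$,
\[
\|\nabla v'\|_K+h_F^{-1/2}\|\zeta-v'|_K\|_F\lesssim\|\nabla\zeta\|_K .
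\]
Hence $|v'|_{1,h}\lesssim\|\nabla\zeta\|$ and $\|v'\|_{\Gamma_o}^2\lesssim\|\zeta\|_{\Gamma_o}^2+h\|\nabla\zeta\|^2$. Since $\beta\le\alpha$ and $\nu+\sigma h\le\alpha\delta^2$, it follows that
\begin{equation}\label{test}
\|W'\|_S\le\|W'\|_Q\lesssim\tn\zeta .
\end{equation}

On each cell $\int_K\nabla p\cdot v'=\int_K\nabla p\cdot\zeta$. Integration by parts then gives
\[
\int_\Omega p\dv\zeta=-b(p,v')+\sum_{F\in\cF}\int_F[p]\,(\zeta-\{v'\})\cdot n .
\]
By (H2), the sum is bounded by a multiple of
\[
\sigma^{1/2}\|W\|_S\big(h\|\nabla\zeta\|^2+\|\zeta\|_{\Gamma_o}^2\big)^{1/2}\le X\tn\zeta .
\]
By \eqref{N},
\[
b(p,v')=(\cP W,W')-(SW,W')-\int_\Omega E'W\cdot W'-t(W,W').
\]
The first two terms are $\lesssim X\tn\zeta$ by \eqref{test}. The third is $\lesssim\beta\|W\|_c\|\zeta\|\lesssim\|W\|_S\tn\zeta$. For the transport term we distinguish the two cases of \eqref{cases}.

In case I, \eqref{ibp} allows us to replace $t(W,W')$ by $-t(W',W)$, up to another term of size $\beta\|W\|_c\|\zeta\|$. By (H2), the faces of $\Gamma_o$ contribute $\lesssim\|W\|_S\|W'\|_S$ to $t(W',W)$. The cells and the interior faces contribute at most a multiple of
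\[
U|v'|_{1,h}\|W\|_c\lesssim U\beta^{-1/2}\|\nabla\zeta\|\,\|W\|_S .
\]
This is $\lesssim X\tn\zeta$, because $U^2/\beta\le\alpha^2\delta^2/\beta\le2\kappa\alpha\delta^2$.

In case II there are no open faces, and $p$ does not appear in $t(W,W')$ because $A_0$ does not couple $p$ and $v$. By (H3),
\[
|t(W,W')|\lesssim U|w|_{1,h}\|\zeta\|\lesssim U\nu^{-1/2}\|W\|_S\|\zeta\| .
\]
This is $\lesssim X\tn\zeta$, because $U^2/\nu\le\alpha^2\delta^2/\nu\le2\kappa\alpha$. Thus \eqref{necas} holds.

Now let $\zeta_i$ be given by (H5b) for $\varphi=p-m_i$, and let $\zeta=\sum_i\zeta_i$. Then $\int_\Omega p\dv\zeta=\sum_i\|p-m_i\|_{\omega_i}^2$. The bounded overlap gives $\tn\zeta^2\lesssim\alpha H^2\sum_i\|p-m_i\|_{\omega_i}^2$. So \eqref{necas} yields the first estimate of \eqref{osc}.

For the second, let $\zeta_i$ be given by (H5c) for $\varphi=p$, and sum over $i\in I_o$. Then $\int_\Omega p\dv\zeta=\sum_{i\in I_o}\|p\|_{\omega_i}^2$ and $\tn\zeta^2\lesssim(\alpha H^2+\sigma H)\sum_{i\in I_o}\|p\|_{\omega_i}^2$.
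\end{proof}

\subsection{The stable splitting}

\begin{proposition}\label{split}
Condition (C2) holds with $\Lambda=C\kappa H^2/\delta^2$.
\end{proposition}

\begin{proof}
Let $W\in V$, and let $X$ and $m_i$ be as in Proposition \ref{press}.

\emph{Step 1: local constants.} We construct constant vectors $y_i=(p_i,w_i)$ such that
\begin{equation}\label{J}
J:=\sum_i\Big(\|W-y_i\|_{0,i}^2+\sigma^{-1}p_i^2\,|\Gamma_o\cap\partial\Omega_i|\Big)\lesssim\frac{H^2}{\delta^2}X^2 .
\end{equation}
Take $p_i=0$ if $i\in I_o$ and $\sigma\le\alpha H$. Take $p_i=m_i$ otherwise. By \eqref{osc}, $\sum_i\|p-p_i\|_{\omega_i}^2\lesssim\alpha H^2X^2$. We also have $\|p-p_i\|_{\omega_i}\le\|p\|_{\omega_i}$. Using one of these bounds for each term of $\theta$, we get
\[
\theta\sum_i\|p-p_i\|_{\omega_i}^2\lesssim\frac{H^2}{\delta^2}X^2+\frac\beta{c^2}\|p\|^2\lesssim\frac{H^2}{\delta^2}X^2 .
\]
The boundary terms of $J$ vanish unless $\sigma>\alpha H$. In that case, by (H5c) and \eqref{osc}, their sum is
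\[
\lesssim(\sigma H)^{-1}\sum_{i\in I_o}\|p\|_{\omega_i}^2\lesssim X^2 .
\]

In case I we take $w_i=0$, and $\alpha\|w\|^2\le2\kappa\beta\|w\|^2\lesssim X^2$.

In case II we use nodal averaging \cite{KP}, on a simplicial submesh if the cells are boxes. It provides $w^c\in H_0^1(\Omega)^{d+1}$ with
\[
\sum_K\Big(\frac{\|w-w^c\|_K^2}{(\operatorname{diam}K)^2}+\|\nabla(w-w^c)\|_K^2\Big)\lesssim\sum_{\text{all }F}h_F^{-1}\|[w]\|_F^2\le|w|_{1,h}^2 ;
\]
the last inequality holds because $\Gamma_o=\emptyset$. Let $w_i$ be the constant given by (H5a) for $w^c$, with $w_i=0$ for $i\in I_\partial$. Then
\[
\alpha\sum_i\|w-w_i\|_{\omega_i}^2\lesssim\alpha H^2|w|_{1,h}^2\le2\frac{H^2}{\delta^2}\kappa\nu|w|_{1,h}^2\lesssim\frac{H^2}{\delta^2}X^2 .
\]
This proves \eqref{J}.

\emph{Step 2: the splitting.} Put $Y=(p_0,w_0)=\sum_i\chi_i^2y_i\in V_0$ and $Z=W-Y$. The function $Y$ is constant on cells, and $w_0=(v_0,\tau_0)$ vanishes on every cell with a boundary face. Write $\jn\varphi^2=\sum_Fh_F^{-1}\|[\varphi]\|_F^2$, the sum being over interior faces.

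We have $Z=\sum_i\chi_i^2(W-y_i)$. If $F$ is an interior face of a cell $K$, then $\sum_i[\chi_i^2]=0$ on $F$, so
\[
[Y]=\sum_i[\chi_i^2]\,\big(y_i-W(x)\big)\qquad\text{for every }x\in K .
\]
Only the indices with $K\subset\Omega_i$ contribute. We square each component, integrate over $x\in K$ and use $h_F|F|\simeq|K|$. We also use $p_0^2\le\sum_i\chi_i^2p_i^2$ on $\Gamma_o$. This gives
\begin{equation}\label{YJ}
\|Z\|_0^2+\delta^2\big(\theta\jn{p_0}^2+\alpha\jn{w_0}^2\big)+\sigma^{-1}\|p_0\|_{\Gamma_o}^2\lesssim J .
\end{equation}
By \eqref{rel}, $\beta\|Y\|_c^2\lesssim\|W\|_S^2+\|Z\|_0^2$. So \eqref{S}, \eqref{rel} and \eqref{YJ} yield
\[
\|Y\|_S^2\lesssim\beta\|Y\|_c^2+\frac h\sigma\jn{p_0}^2+(\nu+\sigma h)\jn{w_0}^2+\sigma^{-1}\|p_0\|_{\Gamma_o}^2\lesssim\|W\|_S^2+J .
\]
Consequently
\[
\|Z\|_Q^2\le(1+\lambda)\|Z\|_S^2+\lambda\|Z\|_0^2\lesssim\|W\|_S^2+J .
\]

\emph{Step 3: the stabilization term.} We estimate $(NY,W')$ from \eqref{N}, for any $W'\in V$. The term with $E'$ is $\lesssim\beta\|Y\|_c\|W'\|_c\lesssim\|Y\|_S\|W'\|_0$. The faces of $\Gamma_o$ contribute
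\[
-\frac12\int_{\Gamma_o}\big((\ub\cdot n)A_0Y\cdot W'+p_0\,v'\cdot n\big),
\]
whose absolute value is $\lesssim\|Y\|_S\|W'\|_D$ by (H2) and \eqref{D}. The cell integrals in $t(Y,W')$ and $b(p_0,v')$ vanish. Integration by parts gives $b(p',v_0)=\sum_F\int_F\{p'\}[v_0]\cdot n$, with a sum over interior faces. The remaining terms are thus bounded by a multiple of
\[
U\big(c^{-1}\jn{p_0}+\jn{w_0}\big)\|W'\|_c+\jn{p_0}\,\|v'\|+\jn{w_0}\,\|p'\| .
\]
By $U\lesssim c$ and \eqref{rel}, we obtain
\[
\|NY\|_{D^{-1}}^2\lesssim\|Y\|_S^2+\frac1\alpha\jn{p_0}^2+\Big(\frac{U^2}\alpha+\frac1\theta\Big)\jn{w_0}^2\lesssim\|W\|_S^2+J .
\]
The last step uses \eqref{YJ}, $1/\alpha\le\theta\delta^2$, $U^2/\alpha\le\alpha\delta^2$ and $1/\theta\le\alpha\delta^2$.

Altogether,
\[
\|Y\|_L^2+\|Z\|_Q^2\lesssim\|W\|_S^2+J\lesssim\frac{H^2}{\delta^2}X^2 ,
\]
and (C2) follows since $\kappa\ge1$.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{conv}, \ref{comm} and \ref{split}.

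\section{A lower bound for all parallel algorithms}\label{lower}

We now show that the term $U\Delta t/H$ cannot be avoided, and that it becomes $c\Delta t/H$ without global communication.

Let $\Omega$ be a rectangular channel parallel to the $x_1$ axis, with open ends and lateral walls. The mesh consists of cubes of side $\Delta x$, arranged in $n_r$ rows parallel to the axis. We take the full Euler system with $\ell=0$, $B=0$ and the constant state $\bar\rho=1$, $\bar c=c$, $\ub=(U,0,\dots,0)$, where $0<U<c$. The flux is either of those in Section \ref{model}, and $\cD_ww\cdot w=\sigma(v\cdot n)^2$. We denote by $\|f\|_c'$ the norm dual to $\|\cdot\|_c$.

We call \emph{algorithm of range $R$ with $m$ global numbers} any map $f\mapsto\mathcal A(f)$ from $V$ to $V$, linear or not, with the following property. There is a continuous map $\Phi:V\to\R^m$ such that the value of $\mathcal A(f)$ on a cell $K$ is determined by $\Phi(f)$ and by the values of $f$ on the cells whose centers are within distance $R$ of that of $K$ in the $x_1$ direction.

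Consider $k$ iterations, started from zero, of a linear domain decomposition method. Suppose that each iteration has a bounded number of rounds of simultaneous subdomain solves and of coarse solves. Whatever the interface conditions, the result is such a map with $R\lesssim kH$. The same is true with Krylov acceleration. In that case $\Phi$ lists the coarse right-hand sides and the scalar products of the unnormalized Krylov vectors, so that $m\lesssim k\dim V_0+k^2$.

\begin{theorem}\label{low}
Let $\mathcal A$ be an algorithm of range $R$ with $m$ global numbers. Assume one of the following:
\begin{itemize}
\item[(a)] $m<n_r$, and put $u_*=U$;
\item[(b)] $m=0$ and the flux is that of Roe, and put $u_*=U+c$.
\end{itemize}
If the channel has length at least $R+u_*\Delta t+2\Delta x$, there is $f\ne0$ such that
\begin{equation}\label{lb}
\beta\,\|\cP^{-1}f-\mathcal A(f)\|_c\ \ge\ \frac14\exp\Big(-\frac{R+\Delta x}{u_*\Delta t}\Big)\|f\|_c' .
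\end{equation}
\end{theorem}

\begin{proof}
We consider data $f=\psi A_0W_*$ and solutions $W=\varphi W_*$, where $\varphi$ and $\psi$ are scalar and $W_*$ is a constant vector with $|W_*|_c=1$. Then $\|W\|_c=\|\varphi\|$ and $\|f\|_c'=\|\psi\|$.

In case (a), $W_*$ is the entropy direction. The entropy is decoupled from the other unknowns, and the rows are decoupled from each other. In case (b), $W_*$ is the acoustic direction $p=cv_1$, with the other components equal to zero, and $\psi$ is the same in all rows. In both cases the scheme reduces, along each row, to
\[
\beta\varphi_j+u_*\frac{\varphi_j-\varphi_{j-1}}{\Delta x}=\psi_j,
\]
with a zero inflow value. With $z=(1+\beta\Delta x/u_*)^{-1}$, this reads $\varphi_j=z\varphi_{j-1}+(1-z)\psi_j/\beta$.

Let $n_1=\lceil u_*\Delta t/(2\Delta x)\rceil$ and $n_2=\lfloor R/\Delta x\rfloor+1$. Bernoulli's inequality gives $z^{2n_1}\le\frac12$. The channel is long enough for its columns to be numbered so as to include $-n_1<j<n_1+n_2$.

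For a unit vector $a\in\R^{n_r}$, define $f_a$ in row $\mu$ by $\psi_j=a_\mu z^{-j}$ for $-n_1<j\le0$, and $\psi_j=0$ elsewhere. Let $g=\sum_{j=0}^{n_1-1}z^{2j}$. Then $\|\psi\|^2=\Delta x^dg$, and $\beta\varphi_j=a_\mu(1-z)gz^j$ for $j\ge0$. On the union $\Omega'$ of the columns $n_2\le j<n_1+n_2$ we therefore have
\[
\frac{\beta\|\varphi\|_{\Omega'}}{\|\psi\|}=(1-z)gz^{n_2}=\frac{1-z^{2n_1}}{1+z}\,z^{n_2}\ge\frac14\exp\Big(-\frac{R+\Delta x}{u_*\Delta t}\Big).
\]

In case (a) we argue as in the theory of nonlinear widths \cite{DHM}. The map $a\mapsto\Phi(f_a)$ is continuous from the unit sphere of $\R^{n_r}$ to $\R^m$, and $m<n_r$. By the Borsuk--Ulam theorem there is $a$ with $\Phi(f_a)=\Phi(-f_a)$. In case (b) this equality is void, and we take $a$ with equal entries.

Both $f_a$ and $-f_a$ vanish on all cells within range of $\Omega'$. Hence $\mathcal A(f_a)=\mathcal A(-f_a)$ on $\Omega'$. The exact solutions are $\varphi W_*$ and $-\varphi W_*$, so one of the two errors is at least $\|\varphi\|_{\Omega'}$.
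\end{proof}

Let us compare the two theorems. Suppose that we require $\beta\|e^k\|_c\le\eta\|f\|_c'$ for all $f$. Take $\delta\simeq H$, and either the flux \eqref{lowmach} or the Roe flux with $h\le UH/c$. Since $\|W\|_S^2\gtrsim\beta\|W\|_c^2$, Theorem \ref{main} shows that Algorithm \ref{algo} needs
\[
k\lesssim\Big(1+\frac{U\Delta t}H\Big)\log\frac{2+U\Delta t/H}\eta
\]
iterations. On the other hand, consider any method as above whose coarse dimension is $o(n_r)$ as $\Delta x\to0$. In a long enough channel and on fine enough meshes, Theorem \ref{low}(a) shows that it needs
\[
k\gtrsim\frac{U\Delta t}H\,\log\frac1{4\eta}.
\]
For $U\Delta t\ge H$ and $\eta\le H/(16U\Delta t)$, the two bounds agree up to a constant factor. By Theorem \ref{low}(b), a stationary one-level iteration for the Roe scheme needs $k\gtrsim(c\Delta t/H)\log(1/(4\eta))$ in a long channel, for any choice of interface conditions. One pressure unknown per subdomain thus gains a factor of the order of the inverse Mach number.

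\section{Conclusion}

We have determined the parallel complexity of a linearized implicit step for the subsonic Euler equations, counted in rounds of subdomain solves. It is governed by the number $U\Delta t/H$ of subdomains that the fluid crosses in one time step, and not by the number that sound crosses. The optimal rate is reached with two local solves per subdomain and iteration, and an explicit coarse space with one unknown per subdomain. The same algorithm, with at most $d+2$ coarse unknowns per subdomain, applies to the compressible Navier--Stokes equations uniformly in the Reynolds number.

Some questions are not settled here. The theory concerns linear systems with a positive symmetric part, and so excludes very large time steps around unstable flows. Open boundaries are covered only when $\nu\Delta t\le\delta^2$. We do not claim that the dependence on $H/\delta$ and on $UH/\nu$, or the last term of \eqref{roe}, is sharp. Finally, the value of $\lambda_0$ given by the proof is large, and we report no numerical experiments. The best choice of $\lambda$ in practice remains to be found.

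\end{document}
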